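\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{{\cal R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\centerline{\LARGE\bf Nucleation rates beyond one loop:}\medskip
\centerline{\LARGE\bf universal logarithms in the thin-wall limit}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\bf Abstract}
\begin{quote}
Coarse-grained potentials and dimensional regularization are known to give numerically similar one-loop nucleation rates. We combine the two ideas and go beyond one loop: we coarse grain to an action for the bubble wall, and compute the fluctuations of the wall at two loops in dimensional regularization. In three dimensions the known law $\ep^{-7/3}\exp(-16\pi\sigma^3/3\ep^2)$ acquires the factor $1+\ep^2\ln\ep/8\pi\sigma^3$, where $\sigma$ is the surface tension and $\ep$ the free-energy difference between the phases. This factor is independent of the microscopic theory. We sum its leading logarithms to all loop orders and find the corresponding two-loop term in four dimensions. We also obtain the exact one-loop difference between the two earlier methods, which explains their agreement. Neither of them contains the new terms.
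\end{quote}

\section{Introduction}

A metastable phase decays through the formation of critical bubbles. In Langer's theory~\cite{langer} and its field-theoretical version~\cite{coleman}, the central quantity is $\Gamma$, twice the modulus of the imaginary part of the free-energy density of that phase. At one loop, in $D$ Euclidean dimensions,
\begin{equation}
\Gamma=\Big(\frac{S_b}{2\pi}\Big)^{D/2}
\left|\frac{\det'[-\partial^2+V''(\phi_b)]}{\det[-\partial^2+V''(\phi_f)]}\right|^{-1/2}e^{-S_b}.
\label{langer}
\end{equation}
Here $\phi_b$ is the critical bubble, $S_b$ its action, and $\phi_f$ the false vacuum. The prime removes the translational zero modes. For quantum tunnelling $\Gamma$ is the decay rate per unit volume. For a thermal transition it is the static part of the rate. It must then be multiplied by a dynamical factor, which we do not discuss.

M\"unster, Strumia and Tetradis~\cite{mst} compared two evaluations of this rate for a quartic potential in $D=3$. Method ${\cal A}$~\cite{st} uses a potential coarse grained at a scale $k$. Method ${\cal B}$~\cite{mr} uses dimensional regularization and an expansion around the thin-wall limit. They found good numerical agreement in a window of parameters, which ends where the bubbles become too large for the numerics of method ${\cal A}$.

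The one-loop problem has since been studied in detail. The determinant can be computed numerically for general potentials~\cite{bubbledet}. For the quartic model its thin-wall limit is known in closed form~\cite{imnu}, and Nemev\v sek, Ple\v sec and Ubaldi~\cite{npu} have recently obtained four orders of its thin-wall expansion. The power of $\ep$ in the prefactor is universal. It follows from the Gaussian fluctuations of the wall, as shown by G\"unther, Nicole and Wallace~\cite{gnw}, Garriga~\cite{garriga} and Voloshin~\cite{voloshin}; see also ref.~\cite{gh}. Beyond one loop, general Feynman rules are available~\cite{ekstedt}, and two-loop terms of the four-dimensional quartic model have been evaluated with thin-wall Green functions~\cite{bo}. To our knowledge no universal term beyond one loop has been determined in $D=3$ or $D=4$.

In this letter we determine such terms. Let $\ep$ be the difference of the free-energy densities of the two phases, and let $\sigma_c$ be the physical surface tension at coexistence. For $D=3$ we find, as $\ep\to0$,
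\begin{equation}
\ln\Gamma=-\frac{16\pi\sigma_c^3}{3\ep^2}+\sum_{j\ge-1}b_j\ep^j-\frac73\ln\ep
+\frac16\ln\Big(1+\frac{3\,\ep^2\ln\ep}{4\pi\sigma_c^3}\Big)+\dots
\label{main3}
\end{equation}
The dots stand for terms $\ep^j\ln^p\ep$ with $p\geq1$ and $j>2p$. For $D=4$ we find
\begin{equation}
\ln\Gamma=-\frac{27\pi^2\sigma_c^4}{2\ep^3}+\sum_{j=-2}^{3}b_j\ep^j-2\ln\ep
-\frac{25\,\ep^3\ln\ep}{1152\,\sigma_c^4}+O(\ep^4\ln\ep).
\label{main4}
\end{equation}
The last explicit term of each formula is new. The coefficients $b_j$ depend on the model, and they absorb the choice of units inside the logarithms. The logarithmic terms depend only on $\sigma_c$. Their derivation does not require the underlying theory to be weakly coupled or its phases to be related by a symmetry. It is a derivation in perturbative effective field theory, and all series are understood as asymptotic.

\section{Relation between coarse graining and the wall action}

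We assume that the system is invariant under translations and rotations, that both phases have a gap of order $m$, and that the only massless mode of the interface is its displacement. For a bubble of radius $R\gg1/m$ we can then coarse grain over all other modes. The result is a local action for a closed surface of dimension $n=D-1$,
\begin{equation}
S=-\ep\,{\rm Vol}+\int dA\,\big[\sigma+\gamma\,\cR+\dots\big].
\label{wall}
\end{equation}
Here $\cR=K^2-K_{ab}K^{ab}$ is the scalar curvature, $K_{ab}$ the extrinsic curvature and $K$ its trace. The dots are terms of higher order in the curvature. The modes that have been removed do not probe distances of order $R$. The couplings are therefore power series in $\ep$, and $\sigma=\sigma_c+O(\ep)$. This is the framework of refs.~\cite{gnw,voloshin,gh}.

The leading equation of motion is $K=\ep/\sigma$. As for effective strings~\cite{dfg}, a local redefinition of the position of the wall replaces $K$ by this value in all correction terms. For this reason no terms $\int K$ or $\int K^2$ appear in eq.~(\ref{wall}).

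The saddle point is a sphere of radius $R=n\sigma/\ep$, up to corrections of relative order $\ep$. Each loop of wall fluctuations costs a factor $1/\sigma R^n$, and each power of the curvature costs a factor $1/R$. Two consequences follow.
\begin{itemize}
\item The tree-level action is a Laurent series in $\ep$. Logarithms of $\ep$ can come only from loops of the wall.
\item The leading two-loop term is of order $\ep^n$, up to logarithms. It involves only the area term, the volume term and their counterterms.
\end{itemize}

We regularize the wall theory by continuing in $n$, which preserves its nonlinearly realized Euclidean symmetry. Let $d_l$ be the number of harmonics of degree $l$ on the sphere $S^n$. In this regularization the delta function and its derivatives vanish at coincident points:
\begin{equation}
\sum_{l\ge0}d_l\,Q\big(l(l+n-1)\big)=0\qquad\hbox{for every polynomial }Q.
\label{dimreg}
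\end{equation}
In particular, local changes of variables have unit Jacobian.

\section{The saddle-point expansion to two loops}

We first keep only the area and volume terms, and work at generic $n$. Write the surface as $r=R\rho(x)$, where $x$ is a unit vector and $R=n\sigma/\ep$. Let $\av{\dots}$ be the average over the unit sphere, whose area is $\Omega_n$, and set
\[
N=\Omega_n\sigma R^n,\qquad S_b=N/D .
\]
The calculation is short in the variable $\chi$ defined by $u\equiv\rho^{n/2}=1+n\chi/2$, because there is then no cubic vertex with derivatives:
\begin{align}
S&=N\Big\langle u^2\sqrt{1+(\nabla\chi)^2/u^2}-\frac nD\,u^{2D/n}\Big\rangle\nonumber\\
&=S_b+N\Big\langle\frac12(\nabla\chi)^2-\frac n2\chi^2+\frac{U_3}{6}\chi^3+\frac{U_4}{24}\chi^4-\frac18(\nabla\chi)^4+\dots\Big\rangle ,
\label{expand}
\end{align}
with $U_3=-n(n+2)/2$ and $U_4=n(n^2-4)/4$. The quadratic form has eigenvalues $\omega_l=(l-1)(l+n)$. The negative mode, $\omega_0=-n$, is treated by the usual rotation of the contour~\cite{langer,coleman}.

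\medskip
The $d_1=D$ zero modes are traded for the position of the bubble by imposing $\av{x_i\chi}=0$. A translation by $Ra$ changes $\rho$ by $a\cdot x-a\cdot\nabla\rho/\rho$. The Faddeev--Popov determinant, normalized to one at $\chi=0$, is therefore $J=\det M$ with
\[
M_{ij}=D\big\langle x_i\big(u^{1-2/n}x_j-u^{-2/n}\nabla_j\chi\big)\big\rangle .
\]
Introduce $w=\int_0^\chi u^{-2/n}d\chi=\chi-\chi^2/2+\dots$ and the traceless tensor $Q_{ij}=Dx_ix_j-\delta_{ij}$. Then $u^{1-2/n}=1+(n-2)w/2$, and an integration by parts gives $\av{x_i\nabla_jw}=\av{wQ_{ij}}$. Hence
\[
M_{ij}=\delta_{ij}\Big(1+\frac{n-2}{2}\av{w}\Big)-\frac{n+4}{2}\av{wQ_{ij}},
\]
and to second order in $\chi$
\begin{equation}
J=1+\frac{D(n-2)}{2}\Big\langle\chi-\frac{\chi^2}{2}\Big\rangle
+\frac{Dn(n-2)^2}{8}\av{\chi}^2-\frac{(n+4)^2}{8}\av{\chi Q_{ij}}\av{\chi Q_{ij}} .
\label{jac}
\end{equation}

We expand $\chi$ in harmonics with $\av{Y^2}=1$ and give each coefficient the measure factor $(N/2\pi)^{1/2}$. By eq.~(\ref{dimreg}) this normalization is immaterial. A translation by $Ra$ shifts the $l=1$ coefficients by $a_i/\sqrt D$. The rate then takes the form
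\begin{equation}
\Gamma=\Big(\frac{\Omega_n\sigma R^{n-2}}{2\pi D}\Big)^{D/2}\prod_{l\ne1}|\omega_l|^{-d_l/2}\;
\exp\Big[-S_b+\frac{c(n)}{N}+O(N^{-2})\Big],
\label{rate}
\end{equation}
where $c(n)$ is the two-loop coefficient.

The one-loop factor has essentially this form for an arbitrary wall action. By rotational invariance and locality, the eigenvalues around the spherical saddle point are polynomials in $l(l+n-1)$ at each order in $1/R$. By translational invariance they vanish at $l=1$. They can thus be written as $\omega_lP(l(l+n-1))$, with $P=1+O(1/R)$ a series of polynomials. Eq.~(\ref{dimreg}) gives
\begin{equation}
\prod_{l\ne1}P^{-d_l/2}=P(n)^{D/2}.
\label{lemma}
\end{equation}
Higher-curvature terms therefore multiply the one-loop factor by a power series in $\ep$. They do not change its pole in $n$.

\medskip
We now compute $c(n)$. The propagator of $\chi$ is $G/N$, where $G$ is the inverse of $-\Delta-n$ on the modes $l\neq1$. At coincident points it equals $G_0/N$, with $G_0=\sum_{l\ne1}d_l/\omega_l$. Denoting expectation values by an overline, we have at leading order
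\begin{gather*}
N\overline{(\nabla\chi)^2}=\sum_{l\ne1}d_l\frac{\omega_l+n}{\omega_l}=nG_0-D,\qquad
N\overline{\av{\chi}}=\frac{U_3G_0}{2n},\\
N\overline{\av{\chi}^2}=-\frac1n,\qquad
N\overline{\av{\chi Q_{ij}}\av{\chi Q_{ij}}}=\frac{Q_{ij}Q_{ij}}{\omega_2}=\frac{Dn}{n+2}.
\end{gather*}
There are five contributions to $c(n)$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item two cubic vertices joined by three lines, $U_3^2\av{G^3}/12$, where the average is over one endpoint;
\item two cubic tadpoles joined by the $l=0$ mode, $-U_3^2G_0^2/8n$;
\item the vertex $\chi^4$, giving $-U_4G_0^2/8$;
\item the vertex $(\nabla\chi)^4$, giving $(1+2/n)(nG_0-D)^2/8$;
\item the determinant (\ref{jac}), giving
\[
-\frac{D(n-2)(n+4)}{8}G_0-\frac{D(n-2)^2}{8}-\frac{Dn(n+4)^2}{8(n+2)} .
\]
\end{enumerate}
Their sum is
\begin{align}
c(n)={}&\frac{n^2(n+2)^2}{48}\av{G^3}-\frac{n(n^2-4)}{16}G_0^2-\frac{D(n^2+4n-4)}{8}G_0\nonumber\\
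&+\frac D8\Big[\frac{D(n+2)}{n}-(n-2)^2-\frac{n(n+4)^2}{n+2}\Big].
\label{cn}
\end{align}

To evaluate $G_0$ we use the coincident massive propagator on the sphere~\cite{cr}. For $a+b=n-1$ it reads
\[
\sum_{l\ge0}\frac{d_l}{l(l+n-1)+ab}=\frac{\Gamma(a)\Gamma(b)\cos[\pi(a-b)/2]}{\Gamma(n)\sin(\pi n/2)} ,
\]
where $\Gamma(\cdot)$ is Euler's function. We set $a=n-t$ and $b=t-1$, subtract the $l=1$ term $D/[t(D-t)]$, and let $t\to0$. With $\psi$ the digamma function, the result is
\begin{equation}
G_0=\psi(1)-\psi(n)+\frac{n}{n+1}-\pi\cot\frac{\pi n}{2}.
\label{G0}
\end{equation}

\medskip
The case $D=2$ provides a check. There the rate for a structureless wall is $(\ep/2\pi)\exp(-\pi\sigma^2/\ep)$, without power corrections~\cite{d2}. Since $\prod_{l\ge2}(l^2-1)=\pi$ after regularization, eq.~(\ref{rate}) reproduces the prefactor. At two loops the choice of quantization prescription can still add a rational multiple of $\ep^2/\sigma^3$ to $\sigma$. This adds a rational multiple of $\pi^2$ to $c(1)$, so the purely rational part of $c(1)$ should vanish. For $n=1$ and angular separation $\pi-\tau$,
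\[
G=-\tfrac12\cos\tau-\tau\sin\tau,\qquad G_0=\tfrac12,\qquad \av{G^3}=\tfrac{175}{36}-\tfrac{2}{3}\pi^2 .
\]
The four terms of eq.~(\ref{cn}) give
\[
c(1)=-\frac{\pi^2}{8}+\Big(\frac{175}{192}+\frac{3}{64}-\frac18-\frac56\Big)=-\frac{\pi^2}{8}.
\]
The rational parts cancel, and the remainder is the local shift $\sigma\to\sigma+\ep^2/32\sigma^3$.

\section{Renormalization and the universal logarithms}

Consider first $D=3$, and set $n=2+\delta$. The function $G$ has only a logarithmic singularity, so $\av{G^3}$ is finite. Eq.~(\ref{G0}) gives $G_0=-2/\delta+O(1)$. The second and third terms of eq.~(\ref{cn}) contribute $-2/\delta$ and $6/\delta$ respectively, so that
\begin{equation}
c(2+\delta)=\frac4\delta+O(1).
\label{pole}
\end{equation}

The fluctuation operator around any solution of $K=\ep/\sigma$ is $-\Delta-K_{ab}K^{ab}$. Its heat-kernel expansion~\cite{vass} gives the pole of the one-loop effective action,
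\begin{equation}
\frac{1}{4\pi\delta}\int dA\Big(\frac{\cR}{6}+K_{ab}K^{ab}\Big)
=\frac{1}{4\pi\delta}\int dA\Big(\frac{\ep^2}{\sigma^2}-\frac56\cR\Big).
\label{heat}
\end{equation}
On the sphere this is $7/3\delta$. We cancel it by taking as bare couplings
\begin{equation}
\hat\ep=\mu^\delta\ep,\qquad
\hat\sigma=\mu^\delta\sigma\Big(1-\frac z\delta+\dots\Big),\qquad
\hat\gamma=\mu^\delta\Big(\frac{5}{24\pi\delta}+\dots\Big),
\label{bare}
\end{equation}
where $\mu$ is the renormalization scale and
\[
z=\frac{\ep^2}{4\pi\sigma^3}=\frac{4}{3S_b}\qquad(\hbox{the last equality at }n=2).
\]
For $n=2$ the term $\int\cR$ is topological. We include its finite coupling as an overall factor $e^{-8\pi\gamma}$. Its pole has to be kept in the action, because the term is not topological for $\delta\neq0$~\cite{dfg}.

Let $L=\ln\mu R$. At one loop the counterterms and the determinant add up to $\frac73[(\mu R)^\delta-1]/\delta\to\frac73L$. This is the known law $\Gamma\propto\ep^{-7/3}e^{-S_b}$. By eq.~(\ref{lemma}) the coefficient $\frac73$ is the same for every wall action, to all orders in $1/R$.

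At two loops, which is order $z$, there are three contributions to $\ln\Gamma$. They depend on $\mu R$ in different ways.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item {\em The classical action with counterterms.} This includes the two-loop counterterms and the second-order effect of the one-loop ones. The bare action is $\mu^\delta$ times a $\mu$-independent functional. By dimensional analysis the contribution is $z\,C(\delta)(\mu R)^{\delta}$, for some function $C$.
\item {\em The one-loop factor with counterterms.} By eqs.~(\ref{rate}) and (\ref{lemma}), its dependence on the couplings is $\frac D2\ln[\hat\sigma\hat R^{\delta}P(n)]$, where $\hat R$ is the saddle-point radius of the bare action. The variation of $\int\cR$ is six times the third elementary symmetric function of the principal curvatures. On the sphere this is $n(n-1)(n-2)/R^3$, and linearizing it gives
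\[
P=1+\frac{3(n-1)(n-2)\hat\gamma}{\hat\sigma R^2}.
\]
The factor $n-2$ cancels the pole of $\hat\gamma$, both in $P$ and in $\hat R$. The pole of $\hat\sigma$ in $\hat R$ is cancelled by the exponent $\delta$. Only the explicit $\hat\sigma$ leaves a pole, and the contribution is $-3z/2\delta+O(\delta^0)$.
\item {\em The two-loop graphs.} Since $1/N=\frac z4(\mu R)^{-\delta}(1+O(\delta))$, eq.~(\ref{pole}) gives $z(\mu R)^{-\delta}[1/\delta+O(1)]$.
\end{enumerate}
The total is
\begin{equation}
z\Big[C(\delta)(\mu R)^{\delta}-\frac{3}{2\delta}+\frac{(\mu R)^{-\delta}}{\delta}\Big]+\hbox{finite terms independent of }L .
\label{sum}
\end{equation}
The two-loop counterterms must make this finite, which requires $C=1/2\delta+O(1)$. The logarithm is then fixed: its coefficient is $z(\frac12-1)$. Thus
\begin{equation}
\ln\Gamma\Big|_{\rm two\ loops}=-\frac z2L+O(z)=\frac{\ep^2\ln\ep}{8\pi\sigma_c^3}+O(\ep^2).
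\label{twoloop}
\end{equation}

This calculation contains a further check. The term $-3G_0/N$ from eq.~(\ref{cn}) is a one-loop subdivergence multiplied by the projector on the zero modes, which is not local. Its pole, $+3z/2\delta$, is exactly cancelled by contribution (b), as it must be.

\medskip
We next sum the higher powers of $L$. We call a term of $\ln\Gamma$ leading if it is of order $(L/S_b)^p$ with $p\geq 1$, and subleading if it carries additional powers of $1/S_b$ or $\ep$. The rate is independent of $\mu$ when the couplings run. From eq.~(\ref{bare}), at one loop,
\begin{equation}
\frac{d\sigma}{d\ln\mu}=\frac{\ep^2}{4\pi\sigma^2},\qquad\hbox{or}\qquad\frac{dS_b}{d\ln\mu}=4 .
\label{run}
\end{equation}

Let $S_*(\mu)$ be the saddle-point value of the full renormalized wall action, including $8\pi\gamma$ and the higher-curvature terms. By eq.~(\ref{heat}), the one-loop flow does not generate the latter from the area and volume terms. A term with $2j\geq4$ powers of the curvature is first generated at $j$ loops, and so its coefficient is at most of order $(L/\sigma)^{j-1}$. It may give a leading contribution to $S_*$. Its effect on the radius or inside any loop carries another factor $1/S_b$ and is subleading.

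We do not need these couplings separately. The one-loop flow of $S_*$ is the residue of the one-loop pole, which is $\frac73$ for every wall action. Therefore
\begin{equation}
\frac{dS_*}{d\ln\mu}=\frac73+\frac{\beta}{S_b(\mu)},
\label{flow}
\end{equation}
up to terms whose integral is subleading. Here $\beta$ is a pure number determined at two loops.

Now choose $\mu'$ such that $\mu'R(\mu')=1$. At this scale the loops contain no explicit logarithms, and
\[
\ln\Gamma=-S_*(\mu')+\tfrac32\ln\sigma(\mu')+\hbox{const}+\hbox{subleading terms}.
\]
Let $\Lambda=\ln[S_b(\mu')/S_b(\mu)]$. By eq.~(\ref{run}), $\Lambda=\ln(1-4L/S_b)$ up to subleading terms. At fixed $\ep$ both $\sigma$ and $R$ are proportional to $S_b^{1/3}$. Using also eq.~(\ref{flow}),
\begin{gather*}
\ln\frac{\mu}{\mu'}=L+\frac\Lambda3,\qquad \ln\sigma(\mu')=\ln\sigma(\mu)+\frac\Lambda3,\\
S_*(\mu')=S_*(\mu)-\frac73\ln\frac{\mu}{\mu'}+\frac\beta4\Lambda .
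\end{gather*}
The leading terms of $\ln\Gamma$ therefore add up to a constant multiple of $\Lambda$. Eq.~(\ref{twoloop}) says that the first of them is $-2L/3S_b$, so the constant is $\frac16$:
\begin{equation}
\Gamma\propto\sigma^{3/2}(\mu R)^{7/3}\Big(1-\frac{4\ln\mu R}{S_b}\Big)^{1/6}e^{-S_*(\mu)} .
\end{equation}
At fixed $\mu$ of order $m$, the action $S_*$ is a Laurent series in $\ep$, and $L=-\ln\ep$ plus a power series. This establishes eq.~(\ref{main3}).

\medskip
The case $D=4$ is simpler. Set $n=3+\delta$. There is no one-loop pole on a closed surface of odd dimension, and $G_0=-\frac34$ is finite. The prefactor in eq.~(\ref{rate}) is proportional to $R^2$, which gives the known term $-2\ln\ep$. The only two-loop pole comes from $\av{G^3}$. At small angle $\theta$ we have $G\simeq(\pi/2)\theta^{2-n}$, and so
\[
\av{G^3}\simeq\frac{\Omega_2}{\Omega_3}\Big(\frac\pi2\Big)^3\int_0d\theta\,\theta^{-1-2\delta}\simeq-\frac{\pi^2}{8\delta},
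\qquad c(3+\delta)=-\frac{75\pi^2}{128\,\delta}+O(1).
\]
The graphs scale as $(\mu R)^{-\delta}$ and the counterterm as $(\mu R)^{\delta}$. Together they leave $75\pi^2L/64N$. Inserting $N=54\pi^2\sigma^4/\ep^3$ gives eq.~(\ref{main4}).

\section{Comparison with the two methods}

We return to $D=3$ and the model of ref.~\cite{mst}. In units of the false-vacuum mass $m$ its action is $\lambda^{-1}\int d^3x\,[\frac12(\partial\phi)^2+V]$, with
\[
V=\frac{\phi^2}{2}+\frac{\phi^3}{3}+\frac{h}{18}\phi^4 .
\]
The thin-wall limit is $h\to1$. At leading order in $\lambda$ and $1-h$,
\[
\sigma_c=\frac{3}{2\lambda},\qquad\ep=\frac{9(1-h)}{2\lambda},\qquad R=\frac{2}{3(1-h)},\qquad S_b=\frac{2\pi R^2}{\lambda}.
\]

Let $\Gamma_{\cal B}$ be the dimensionally regularized value of eq.~(\ref{langer}), without truncation of the thin-wall series. Method ${\cal A}$ evaluates eq.~(\ref{langer}) with the potential $V_k=V-\lambda(k^2+V'')^{3/2}/12\pi$~\cite{mst}. It also divides each determinant by the same determinant with $k^2$ added to the operator (eq.~(3.8) of ref.~\cite{st}).

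Put $W(x)=V''(\phi_b(x))$, and take $k^2+\min W>0$, as the method requires. Since the action is stationary, its first-order change is obtained by evaluating $V_k-V$ on the unperturbed bubble. It follows that $\ln(\Gamma_{\cal A}/\Gamma_{\cal B})=\Delta_k+O(\lambda)$, with
\begin{align}
\Delta_k&=\frac12\ln\frac{\det(-\partial^2+k^2+W)}{\det(-\partial^2+k^2+1)}
+\frac1{12\pi}\int d^3x\,\big[(k^2+W)^{3/2}-(k^2+1)^{3/2}\big]\nonumber\\
&=\int_0^\infty\frac{dt}{2t}\,e^{-tk^2}\Big[\int\frac{d^3x}{(4\pi t)^{3/2}}\big(e^{-tW}-e^{-t}\big)
-\Tr\big(e^{t(\partial^2-W)}-e^{t(\partial^2-1)}\big)\Big].
\label{Delta}
\end{align}
The last bracket is $O(t^{3/2})$ at small $t$, so the integral converges. The bracket is also non-negative, by the Golden--Thompson--Symanzik argument~\cite{symanzik}. Indeed, write the trace as an average over closed Brownian paths $x+y(s)$, and use Jensen's inequality
\[
e^{-\int_0^tds\,W(x+y(s))}\le\frac1t\int_0^tds\,e^{-tW(x+y(s))}.
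\]
After subtracting $e^{-t}$, the integration over $x$ removes $y(s)$. Hence $\Delta_k$ is positive and decreases with $k$. This holds for any wall thickness, and the argument does not use the quartic form of $V$.

The operators in eq.~(\ref{Delta}) are massive, and the two terms cancel where $W$ is constant. For $h\to1$, $\Delta_k$ is therefore the area of the bubble times its value per unit area for a flat wall. With $\xi$ half the distance from the wall, $4W=4-6\sech^2\xi$. Let $q=2\sqrt{1+k^2}$, and let $p^2$ be $q^2$ plus the squared momentum along the wall in the same units. The one-dimensional determinant ratio has the P\"oschl--Teller form $\prod_{a=1,2}(p-a)/(p+a)$~\cite{imnu}. The first term of eq.~(\ref{Delta}) is then the regularized integral of its logarithm with the measure $p\,dp/4\pi$, from $q$ to $\infty$. The second term is elementary in the variable $\tanh\xi$. We obtain $\Delta_k\simeq\pi R^2f(q)$, where
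\begin{align}
f(q)={}&\frac1{4\pi}\sum_{a=1,2}\Big[(q^2-a^2)\artanh\frac aq+aq\Big]\nonumber\\
&+\frac1{6\pi}\Big[\frac{q^3}{2}\ln\frac{q^2}{q^2-6}-\frac{3\sqrt6}{2}(q^2-2)\artanh\frac{\sqrt6}{q}-3q\Big].
\label{f}
\end{align}
At large $q$ the terms of order $q$ and $1/q$ cancel and $f\simeq1/10\pi q^3$. This agrees with the first gradient correction to the local potential.

These results can be compared with the findings of ref.~\cite{mst}.
\begin{itemize}
\item In the thin-wall limit, to first order in $\lambda$,
\[
\frac{\ln\Gamma_{\cal A}}{\ln\Gamma_{\cal B}}=1-\frac\lambda2f(q).
\]
The coefficient $f/2$ is $0.0016$ at $k^2=m^2$ and $0.0006$ at $k^2=2m^2$, the ends of the range used in ref.~\cite{mst}. This accounts for the close agreement and the weak $k$ dependence found there. It also extends them to arbitrarily large bubbles.
\item The agreement concerns the logarithms of the rates. At fixed $k$, $\Delta_k$ grows as $(1-h)^{-2}$, because method ${\cal A}$ slightly underestimates the one-loop surface tension.
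\item Both methods are one-loop expressions, up to local terms. By eq.~(\ref{lemma}) both give the term $-\frac73\ln\ep$ and no other logarithm. The term (\ref{twoloop}), which for this model is
\[
\frac{3\lambda}{4\pi}(1-h)^2\ln(1-h),
\]
is absent from both. It cannot appear at any order of the thin-wall expansion of a one-loop determinant.
\item At weak coupling this term is small, below $0.02\lambda$ in magnitude for $h\ge0.8$. The model-dependent two-loop corrections to $\sigma_c$ and to the $b_j$, which we have not computed, are parametrically larger. They cannot change the coefficient in eq.~(\ref{twoloop}) once it is expressed through the physical $\sigma_c$.
\end{itemize}

\section{Conclusions}

Coarse graining to the wall, followed by a dimensionally regularized saddle-point expansion, determines the leading non-analytic corrections to the thin-wall law for $\Gamma$. They are given by eqs.~(\ref{main3}) and (\ref{main4}). They start at two loops, contain no parameter other than the surface tension, and in three dimensions sum to a power with exponent $1/6$. At one loop, the coarse-grained and dimensionally regularized methods differ by the positive quantity (\ref{Delta}), which affects only the model-dependent terms.

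\end{document}
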